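\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}\par\nopagebreak\smallskip}

\title{A short proof of the pseudorandom hypergraph matching theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehard, Glock and Joos proved that a uniform hypergraph with small codegrees has a matching on which many prescribed weight functions, defined on edges or on tuples of edges, take almost exactly their heuristically expected values. We give a short self-contained proof of this theorem, with better parameters. The matching is built in a single pass through the edges, and neither a nibble nor an edge-colouring theorem is needed.
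\end{abstract}

\maketitle

\section{Introduction}

A hypergraph $\cH$ is \emph{$r$-uniform} if each of its edges is a set of $r$ vertices, and a \emph{matching} in $\cH$ is a set of edges no two of which meet. Many questions about designs, decompositions and embeddings ask for a large matching in an auxiliary hypergraph. Finding it is often only one stage of a longer argument, and the later stages depend on how the matching is distributed. A theorem of Ehard, Glock and Joos~\cite{EGJ} has become a standard way to control this distribution. We prove it here from first principles.

Section~\ref{sub:pip} reviews the earlier results and their proofs. Section~\ref{sub:bsvw} describes the algorithm on which our argument is based, and Section~\ref{sub:main} states the theorem.

\subsection{Pippenger's theorem and its refinements}\label{sub:pip}
Write $e(\cH)$ for the number of edges of $\cH$, $\Delta(\cH)$ for its maximum degree, and $\Delta^c(\cH)$ for the largest number of edges that contain two given distinct vertices. Extending work of R\"odl~\cite{Rodl} and of Frankl and R\"odl~\cite{FR}, Pippenger showed that if $r$ is fixed, all degrees are $(1+o(1))\Delta$ and $\Delta^c(\cH)=o(\Delta)$, then some matching misses only an $o(1)$-fraction of the vertices. Pippenger and Spencer~\cite{PS} split the whole edge set into $(1+o(1))\Delta$ matchings, and Molloy and Reed~\cite{MR} gave a strong bound on the error term. From~\cite{PS}, Alon and Yuster~\cite{AY} derived a matching that covers most of each of many given vertex sets.

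Ehard, Glock and Joos~\cite{EGJ} passed from vertex sets to weight functions on tuples of edges. Their proof partitions the vertices at random, partitions the edges inside each part at random, applies the Molloy--Reed theorem to every piece, and combines randomly chosen colour classes. The second partition needs a new concentration inequality, proved by induction with stopped martingales, and the Molloy--Reed theorem itself rests on an iterated semi-random argument. Later, Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} controlled similar test functions in the more general setting of conflict-free matchings, by following the trajectories of a random greedy process. Gould and Kelly~\cite{GK} treated weight functions on vertices with a refined nibble.

\subsection{The Blikstad--Svensson--Vintan--Wajc algorithm}\label{sub:bsvw}
Our starting point comes from online edge-colouring. For a graph whose edges arrive one at a time, Blikstad, Svensson, Vintan and Wajc~\cite{BSVW} constructed a random matching that contains each edge with probability at least $(1-o(1))/\Delta$. An arriving edge with free ends is taken with probability about $1/\Delta$ divided by the product of the rejection probabilities of the earlier edges that meet it. One martingale per vertex shows that these probabilities stay small. Similar reweighting procedures have been used to construct random independent sets~\cite{DLMVY,MS}.

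Steps~1 and~2 of our proof are the algorithm and the martingale of~\cite{BSVW}, transferred to hypergraphs with small codegrees. What we add is Step~3, which shows that one further martingale controls an arbitrary weight function on tuples of edges.

\subsection{Pseudorandom matchings}\label{sub:main}
We use the terminology of~\cite{EGJ}. An \emph{$\ell$-tuple weight function} on a finite set $X$ is a map $\omega\colon\binom{X}{\ell}\to[0,\infty)$. For $X'\subseteq X$ and $0\le k\le\ell$, put
\[
\omega(X'):=\sum_{S\in\binom{X'}{\ell}}\omega(S)
\qquad\text{and}\qquad
\|\omega\|_k:=\max_{T\in\binom{X}{k}}\ \sum_{S\supseteq T}\omega(S).
\]
Thus $\|\omega\|_0=\omega(X)$. When $X=E(\cH)$, we call $\omega$ \emph{clean} if it vanishes on all $\ell$-sets that are not matchings. If the edges joined a matching $\cM$ almost independently with probability $1/\Delta$, a clean $\omega$ would have $\omega(\cM)\approx\omega(E(\cH))/\Delta^\ell$. The theorem says that this can be achieved whenever no small set of edges carries too much of the weight.

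\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ and $r,L\in\bN$ with $r\ge2$, put $\eps:=\delta/(7Lr)$, and let $\Delta$ be sufficiently large in terms of $\delta,r,L$. Let $\cH$ be an $r$-uniform hypergraph with
\[
\Delta(\cH)\le\Delta,\qquad \Delta^c(\cH)\le\Delta^{1-\delta},\qquad e(\cH)\le\exp(\Delta^{\eps}).
\]
For each $\ell\in[L]$, let $\cW_\ell$ be a family of at most $\exp(\Delta^\eps)$ clean $\ell$-tuple weight functions $\omega$ on $E(\cH)$, each satisfying
\begin{equation}\label{eq:hyp}
\omega(E(\cH))\ge\|\omega\|_k\,\Delta^{k+\delta}\quad\text{for all }k\in[\ell].
\end{equation}
Then $\cH$ has a matching $\cM$ such that, for all $\ell\in[L]$ and $\omega\in\cW_\ell$,
\begin{equation}\label{eq:goal}
\omega(\cM)=(1\pm\Delta^{-\eps})\,\omega(E(\cH))/\Delta^\ell .
\end{equation}
\end{theorem}

The main theorem of Ehard, Glock and Joos \cite[Theorem~1.3]{EGJ} is the same statement with error term $\Delta^{-\eps_0}$, where $\eps_0=\delta/(50L^2r^2)$, and with $\exp(\Delta^{\eps_0^2})$ in both size bounds. Since $\eps_0^2\le\eps_0\le\eps$, it follows from Theorem~\ref{thm:main}.

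Section~\ref{sec:prelim} contains two short tail bounds, Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:apps} a by-product of the proof.

\section{Preliminaries}\label{sec:prelim}

Both of our tools are standard, and we include their proofs. Given random variables $\xi_1,\dots,\xi_m$, a sequence $(c_t)_{t\in[m]}$ is \emph{predictable} if each $c_t$ is determined by $\xi_1,\dots,\xi_{t-1}$. The first lemma is a simple form of Freedman's inequality~\cite{Freedman}.

\begin{lemma}\label{lem:mart}
Let $\xi_1,\dots,\xi_m$ take values in $\{0,1\}$, let $p_t:=\pr[\xi_t=1\mid\xi_1,\dots,\xi_{t-1}]$, and let $(c_t)$ be predictable. If $A,C>0$ and $0<\lambda\le2A$, then
\[
\pr\Big[\,\Big|\sum_t c_t(\xi_t-p_t)\Big|\ge\lambda,\ \ \max_t|c_t|\le C,\ \ \sum_t p_t|c_t|\le A\Big]\le2\exp\Big(-\frac{\lambda^2}{4AC}\Big).
\]
\end{lemma}

\begin{proof}
Replacing $c_t$ by $0$ whenever $|c_t|>C$ can only enlarge the event, so assume that $|c_t|\le C$ always. Let $\theta:=\lambda/(2AC)\le1/C$. As $\eul^u\le1+u+u^2$ for $|u|\le1$,
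\[
\ex\big[\eul^{\theta c_t(\xi_t-p_t)}\mid\xi_1,\dots,\xi_{t-1}\big]\le1+\theta^2c_t^2p_t\le\eul^{\theta^2Cp_t|c_t|}.
\]
Hence $Z:=\exp\big(\theta\sum_t c_t(\xi_t-p_t)-\theta^2C\sum_t p_t|c_t|\big)$ has mean at most $1$. If $\sum_t c_t(\xi_t-p_t)\ge\lambda$ and $\sum_t p_t|c_t|\le A$, then $Z\ge\exp(\lambda^2/(4AC))$. Apply Markov's inequality, and repeat with $-c_t$ in place of $c_t$.
\end{proof}

The second lemma is a moment bound of the kind used by Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR} for upper tails of subgraph counts. For numbers $(z_f)_{f\in X}$ and $U\subseteq X$, write $z_U:=\prod_{f\in U}z_f$.

\begin{lemma}\label{lem:mom}
Let $q>0$, and let $(z_f)_{f\in X}$ be $[0,1]$-valued random variables with $\ex[z_U]\le q^{|U|}$ for all $U\subseteq X$. Let $\omega$ be an $\ell$-tuple weight function on $X$, let $T\subseteq X$ with $|T|\le\ell$, and let $n\in\bN$. Put
\[
W_T:=\sum_{S\supseteq T}\omega(S)\,z_{S\setminus T}
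\qquad\text{and}\qquad
b:=(n\ell)^\ell\max_{|T|\le k\le\ell}\|\omega\|_k\,q^{\ell-k}.
\]
Then $\ex[W_T^n]\le b^n$. In particular, $\pr[W_T>\eul^3b]\le\eul^{-3n}$.
\end{lemma}

\begin{proof}
Expand the power and discard repeated factors $z_f\le1$. With $U_i:=T\cup S_1\cup\dots\cup S_{i-1}$, this gives
\[
\ex[W_T^n]\le\sum_{S_1,\dots,S_n\supseteq T}\ \prod_{i=1}^n\omega(S_i)\,q^{|S_i\setminus U_i|}.
\]
Fix $S_1,\dots,S_{i-1}$, and group the sets $S_i$ according to $R:=S_i\cap U_i\supseteq T$. There are at most $(|U_i\setminus T|+1)^\ell\le(n\ell)^\ell$ groups, and each contributes at most $\|\omega\|_{|R|}\,q^{\ell-|R|}$ to $\sum_{S_i}\omega(S_i)q^{|S_i\setminus U_i|}$. So this sum is at most $b$. Summing over $S_n,S_{n-1},\dots,S_1$ in turn proves the moment bound, and Markov's inequality gives the tail bound.
\end{proof}

Throughout, $a=b\pm c$ means $|a-b|\le c$. Implicit constants depend only on $r$ and $L$.

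\section{Proof}\label{sec:proof}

Here is the idea. Give every edge a value just below $1/\Delta$, and round the values to $0$ or $1$ one at a time. An edge of current value $p$ is taken with probability $p$. If it is taken, the later edges that meet it drop to $0$, and otherwise their values are divided by $1-p$. Every value is therefore a martingale.

The product of the values over a matching $S$ is also a martingale, except at steps whose edge meets two edges of $S$. Small codegrees make such steps rare, and a factor close to $1$ corrects for them. Summing these products with weights $\omega(S)$ gives a martingale that starts near $\omega(E(\cH))/\Delta^\ell$ and ends near $\omega(\cM)$. Since~\eqref{eq:hyp} leaves a factor $\Delta^\delta$ to spare, the crude Lemma~\ref{lem:mom} is enough to bound its increments.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\eta:=\frac{\Delta^{-\eps}}{2L},\quad K:=\Big(\frac2\eta\Big)^r,\quad \rho:=\frac K\Delta,\quad n:=\lceil\Delta^\eps\rceil,\quad B:=\eul^3(2nLK)^L,\quad A:=3rLKB.
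\]
Then $K=O(\Delta^{r\eps})$ and $A/\eta=O(\Delta^{(L+1)(r+1)\eps})$. As $2(L+1)(r+1)\le6Lr\le7Lr-2$, we have $\eta^2\Delta^\delta/A^2=\Omega(\Delta^{2\eps})$. So, for large $\Delta$,
\begin{equation}\label{eq:par}
\rho\le\frac12,\qquad L^2r^2K\Delta^{-\delta}\le\frac\eta2,\qquad 2\exp\Big(-\frac{\eta^2\Delta^\delta}{16A^2}\Big)\le\eul^{-3n}.
\end{equation}

\step{1}{The process}

Label the edges $1,\dots,m$, where $m\le\eul^n$, and identify each edge with its label. Let $N(t)$ be the set of edges $f>t$ that meet the edge $t$. Every edge meets at most $r\Delta$ edges.

Start with $x_f(0):=(1-\eta)/\Delta$ for every edge $f$. For $t=1,\dots,m$, do the following. If $x_f(t-1)>\rho$ for some $f\ge t$, \emph{abort}. Otherwise, put $p_t:=x_t(t-1)$, let $\xi_t$ be $1$ with probability $p_t$ and $0$ otherwise, and set
\[
x_f(t):=\begin{cases}
\xi_t&\text{if }f=t,\\[2pt]
x_f(t-1)\,\dfrac{1-\xi_t}{1-p_t}&\text{if }f\in N(t),\\[6pt]
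x_f(t-1)&\text{otherwise.}
\end{cases}
\]
Let $\tau$ be the number of completed steps, and put $p_t:=\xi_t:=0$ for $\tau<t\le m$. The event $t\le\tau$ is determined by $\xi_1,\dots,\xi_{t-1}$, and $p_t\le\rho$ always. The set $\cM:=\{t:\xi_t=1\}$ is a matching, because $\xi_t=1$ forces $p_f=0$ for all $f\in N(t)$. We will use the identity
\begin{equation}\label{eq:id}
\frac{1-\xi_t}{1-p_t}-1=-\frac{\xi_t-p_t}{1-p_t}.
\end{equation}

Call a sequence $(c_t)$ \emph{tame} if $\max_t|c_t|\le A\Delta^{-\delta}$ and $\rho\sum_t|c_t|\le A$. By Lemma~\ref{lem:mart} and~\eqref{eq:par}, every predictable sequence satisfies
\begin{equation}\label{eq:conc}
\pr\Big[(c_t)\text{ is tame and }\Big|\sum_t c_t(\xi_t-p_t)\Big|\ge\frac\eta2\Big]\le\eul^{-3n}.
\end{equation}

\step{2}{The process is unlikely to abort}

Fix a vertex $v$. For $0\le t\le\tau$, let
\[
s_v(t):=\prod_{g\le t:\ v\in g}(1-p_g)
\qquad\text{and}\qquad
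Q_v(t):=s_v(t)\Big(1-\sum_{f>t:\ v\in f}x_f(t)\Big).
\]
Note that $Q_v(0)\ge\eta$ and $Q_v(t)\le s_v(t)$. Consider a step $t\le\tau$. If $v\in t$ and $\xi_t=0$, then all later edges at $v$ lie in $N(t)$, and so
\[
Q_v(t)=s_v(t-1)\Big(1-p_t-\sum_{f>t:\ v\in f}x_f(t-1)\Big)=Q_v(t-1).
\]
If $v\notin t$, then \eqref{eq:id} gives $Q_v(t)-Q_v(t-1)=c_t(\xi_t-p_t)$, where
\[
c_t:=\frac{s_v(t-1)}{1-p_t}\sum_{f\in N(t):\ v\in f}x_f(t-1)\ \le\ 2\rho\,\big|\{f\in N(t):v\in f\}\big|.
\]
Put $c_t:=0$ if $v\in t$ or $t>\tau$. Then $(c_t)$ is predictable and nonnegative, and if $\cM$ does not cover $v$, then
\[
s_v(\tau)\ge Q_v(\tau)\ge\eta+\sum_t c_t(\xi_t-p_t).
\]
An edge $t\not\ni v$ meets at most $r\Delta^{1-\delta}$ edges at $v$, so $c_t\le2rK\Delta^{-\delta}$. Each of the at most $\Delta$ edges at $v$ lies in at most $r\Delta$ sets $N(t)$, so $\rho\sum_t c_t\le2rK^2$. Since $2rK^2\le A$, the sequence $(c_t)$ is always tame. By~\eqref{eq:conc}, with probability at least $1-\eul^{-3n}$, either $\cM$ covers $v$ or $s_v(\tau)\ge\eta/2$.

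Suppose that this holds for each of the at most $rm$ non-isolated vertices. If $f>\tau$ and $x_f(\tau)>0$, then no edge of $\cM$ meets $f$, and hence
\[
x_f(\tau)=\frac{1-\eta}{\Delta}\prod_{g\le\tau:\ f\in N(g)}\frac1{1-p_g}\le\frac1\Delta\prod_{v\in f}\frac1{s_v(\tau)}\le\rho .
\]
Thus the process cannot have aborted. We conclude that
\begin{equation}\label{eq:abort}
\pr[\tau<m]\le rm\,\eul^{-3n}.
\end{equation}

\step{3}{The weight functions}

Fix $\ell\in[L]$. For a matching $S$ of size $\ell$ and $0\le t\le\tau$, define
\[
y_S(t):=\prod_{f\in S}x_f(t)\cdot\prod_{g\le t}(1-p_g)^{a_S(g)},
\qquad\text{where }a_S(g):=\max\{|S\cap N(g)|-1,\,0\}.
\]
Two disjoint edges are both met by at most $r^2\Delta^{1-\delta}$ edges, so
\[
\sum_g a_S(g)\le\sum_g\binom{|S\cap N(g)|}{2}\le L^2r^2\Delta^{1-\delta}.
\]
By~\eqref{eq:par}, the second product in $y_S(t)$ therefore lies between $1-\eta/2$ and $1$. In particular,
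\begin{equation}\label{eq:end}
(1-\eta/2)\,\mathbf 1_{S\subseteq\cM}\le y_S(m)\le\mathbf 1_{S\subseteq\cM}\qquad\text{if }\tau=m.
\end{equation}

Let $z_f:=\max\{\xi_f,\rho\}$, and consider a step $t\le\tau$. We have $x_f(t-1)\le z_f$ for every edge $f$, since $x_f(t-1)=\xi_f$ for $f<t$ and $x_f(t-1)\le\rho$ for $f\ge t$. Moreover,
\begin{equation}\label{eq:incr}
y_S(t)-y_S(t-1)=c_{S,t}(\xi_t-p_t)
\end{equation}
for some $c_{S,t}$ determined by $\xi_1,\dots,\xi_{t-1}$, as the following three cases show.
\begin{itemize}
\item If $t\in S$, then $S\cap N(t)=\emptyset$ because $S$ is a matching. Only the factor $x_t$ changes, from $p_t$ to $\xi_t$. So $c_{S,t}$ is the product of the other factors, and $0\le c_{S,t}\le z_{S\setminus\{t\}}$.
\item If $j:=|S\cap N(t)|\ge1$, then $y_S$ is multiplied by
\[
\Big(\frac{1-\xi_t}{1-p_t}\Big)^j(1-p_t)^{j-1}=\frac{1-\xi_t}{1-p_t}.
\]
By~\eqref{eq:id}, we can take $c_{S,t}=-y_S(t-1)/(1-p_t)$. Then $|c_{S,t}|\le2\rho\,z_{S\setminus\{f\}}$ for any $f\in S\cap N(t)$.
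\item Otherwise $y_S$ does not change, and we take $c_{S,t}=0$.
\end{itemize}

Now fix $\omega\in\cW_\ell$. The zero function needs no attention, so by scaling we may assume that $\omega(E(\cH))=\Delta^\ell$. Since $\omega$ is clean, we may restrict all sums over $S$ to matchings. Let $Y(t):=\sum_S\omega(S)y_S(t)$. Put $c_t:=\sum_S\omega(S)c_{S,t}$ for $t\le\tau$, and $c_t:=0$ for $t>\tau$. Then $(c_t)$ is predictable, and
\begin{equation}\label{eq:Y}
Y(\tau)=(1-\eta)^\ell+\sum_t c_t(\xi_t-p_t),
\qquad
|c_t|\le W_{\{t\}}+2\rho\sum_{f\in N(t)}W_{\{f\}},
\end{equation}
where $W_T=\sum_{S\supseteq T}\omega(S)z_{S\setminus T}$ as in Lemma~\ref{lem:mom}.

We show that $(c_t)$ is very likely to be tame. As $\ex[z_t\mid\xi_1,\dots,\xi_{t-1}]\le p_t+\rho\le2\rho$, we have $\ex[z_U]\le(2\rho)^{|U|}$ for every set $U$ of edges. Also $\|\omega\|_0(2\rho)^\ell\le(2K)^L$, while \eqref{eq:hyp} gives $\|\omega\|_k(2\rho)^{\ell-k}\le(2K)^L\Delta^{-\delta}$ for $k\in[\ell]$. Lemma~\ref{lem:mom} with $q=2\rho$ thus shows that, with probability at least $1-(m+1)\eul^{-3n}$,
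\[
W_\emptyset\le B\qquad\text{and}\qquad W_{\{f\}}\le B\Delta^{-\delta}\ \text{ for all edges }f.
\]
Suppose that these bounds hold. By~\eqref{eq:Y}, $|c_t|\le(1+2rK)B\Delta^{-\delta}\le A\Delta^{-\delta}$. Each $f$ lies in at most $r\Delta$ sets $N(t)$, and $\rho\le z_f$, so
\[
\rho\sum_t|c_t|\le(1+2rK)\sum_f z_fW_{\{f\}}=(1+2rK)\,\ell\,W_\emptyset\le A.
\]
Hence $(c_t)$ is tame. Together with \eqref{eq:conc} and~\eqref{eq:Y}, this yields
\begin{equation}\label{eq:fail}
\pr\big[\,|Y(\tau)-(1-\eta)^\ell|\ge\eta/2\,\big]\le(m+2)\,\eul^{-3n}.
\end{equation}

There are at most $L\eul^n$ weight functions, so the probabilities in \eqref{eq:abort} and~\eqref{eq:fail} add up to at most $(r+3L)\eul^{-n}<1$. Fix an outcome in which none of these events occurs. Then $\tau=m$, and for each $\omega$ we obtain from~\eqref{eq:end} that
\[
\omega(\cM)\ge Y(m)\ge(1-\eta)^\ell-\frac\eta2\ge1-2L\eta=1-\Delta^{-\eps}
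\]
and
\[
\omega(\cM)\le\frac{Y(m)}{1-\eta/2}\le\frac{(1-\eta)^\ell+\eta/2}{1-\eta/2}\le1.
\]
Since $\omega(E(\cH))=\Delta^\ell$, this proves~\eqref{eq:goal}.
\end{proof}

\section{Applications}\label{sec:apps}

The applications in~\cite{EGJ} use only the statement of the theorem, so they too no longer depend on the Molloy--Reed theorem. Our process never looks at the weight functions, and this gives a little more. One random matching serves all of them, and it realises the heuristic of Section~\ref{sub:main} even for individual tuples.

\begin{corollary}
For $\delta,r,L,\eps,\Delta$ and $\cH$ as in Theorem~\ref{thm:main}, there is a random matching $\cM$ in $\cH$ with the following properties for all $\ell\in[L]$.
\begin{enumerate}
\item[(i)] Each clean $\ell$-tuple weight function that satisfies \eqref{eq:hyp} also satisfies~\eqref{eq:goal} with probability at least $1-\exp(-\Delta^\eps)$.
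\item[(ii)] Each matching $S$ of size $\ell$ satisfies $\pr[S\subseteq\cM]=(1\pm\Delta^{-\eps})\Delta^{-\ell}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\cM$ be the output of the process in Step~1. For (i), the probabilities in \eqref{eq:abort} and~\eqref{eq:fail} add up to at most $\eul^{-n}$, and we conclude as above.

For (ii), \eqref{eq:incr} gives $\ex[y_S(\tau)]=(1-\eta)^\ell\Delta^{-\ell}$. We always have $0\le y_S(\tau)\le1$, and $\pr[\tau<m]\le\eta\Delta^{-\ell}/2$ by~\eqref{eq:abort}. Taking expectations in~\eqref{eq:end}, we get
\[
1-\Delta^{-\eps}\le(1-\eta)^\ell-\frac\eta2\le\Delta^\ell\,\pr[S\subseteq\cM]\le\frac{(1-\eta)^\ell+\eta/2}{1-\eta/2}\le1.\qedhere
\]
\end{proof}

\end{document}
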